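# Belief propagation is exact for unbalanced graph partitioning up to the glass line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the partitioning of an Erdős–Rényi graph of mean degree $\alpha$ into two groups of relative sizes $(1\pm m)/2$. Šulc and Zdeborová predicted that belief propagation (BP) gives the optimal cost up to a glass line, which they located numerically. We prove this prediction for every sufficiently large fixed degree, outside a window of vanishing relative width around the line. The line is asymptotic to $\alpha_*(m)=\frac{\pi}{2}e^{z^2}$, where $z$ is the upper $(1-m)/2$ quantile of the standard Gaussian. Below it the optimal cost converges to the Bethe value, and BP attains this value to any accuracy in linear time. Above it every non-trivial BP fixed point with the required magnetization is unstable and cannot be reached by iteration. The proof rests on a new interpolation bound for the ferromagnet at fixed magnetization, valid for all $\alpha$ and $m$.

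## 1. Introduction

The cavity method predicts the optimum of many problems on sparse random graphs. A common way to prove such a prediction is to match a message passing algorithm with an interpolation bound [1, 2]. For graph partitioning the second ingredient causes trouble. The interaction is ferromagnetic, and the remainder in the usual interpolation has no definite sign. The purpose of this article is to control that remainder at zero temperature, and then to determine where BP is exact on graphs of large degree.

### 1.1 Partitioning problem: setting

Consider an Erdős–Rényi graph with $N$ vertices and mean degree $\alpha$. For a magnetization $0\le m<1$ put $x=(1-m)/2$. The partitioning cost is

$$b_N(x)=\frac1N\min\{\mathrm{cut}(A):\ |A|=\lfloor xN\rfloor\},$$

where $\mathrm{cut}(A)$ counts the edges with exactly one end in $A$. Up to an affine change, this is the ground state energy of the Ising ferromagnet at magnetization $m$, with $A$ the set of minus spins. We always send $N\to\infty$ with $\alpha$ and $x$ fixed.

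### 1.2 Previous results on partitioning random graphs

Šulc and Zdeborová [3] described three phases. The cost vanishes for $\alpha<\alpha_s(m)=-\log x/(1-x)$. Between $\alpha_s(m)$ and a glass line $\alpha_c(m)$, BP converges and is predicted to be exact. Beyond $\alpha_c(m)$ it is unstable. They computed the line numerically and found $\alpha_c(0)=1.472$.

At $m=0$, Łuczak and McDiarmid [4] proved that the cost becomes positive at $2\log2$. Percus et al. [5] bounded the cost above this point. They also argued that, in an unspecified interval of degrees, optimal cuts avoid an expanding core and can be approached in polynomial time.

Dembo, Montanari and Sen [6] for $m=0$, and Jagannath and Sen [7] for fixed $m\ne0$, found the cost up to an error $o(\sqrt\alpha)$ as $\alpha\to\infty$. In the phase solved below the whole cost is $o(\sqrt\alpha)$, so these expansions do not resolve it. Exact formulas at fixed degree are known for related models, namely strongly planted bisections [8] and the fixed-magnetization Ising model on random regular graphs above the reconstruction temperature [9].

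### 1.3 Contribution of this article

Let $\bar\Phi$ be the standard Gaussian upper tail, and define

$$\alpha_*(m)=\frac\pi2e^{z^2},\qquad \bar\Phi(z)=\frac{1-m}2. \tag{1}$$

As $m\to1$, we prove that BP is exact for $\alpha\le(1-o(1))\alpha_*(m)$ and unstable for $\alpha\ge(1+o(1))\alpha_*(m)$. The exactness holds at fixed $\alpha$, with no error term in the degree. In this limit

$$\alpha_s(m)\sim\log\frac1{1-m},\qquad \alpha_*(m)\sim\frac1{2(1-m)^2\log\frac1{1-m}},$$

so the solved phase reaches degrees exponentially larger than $\alpha_s$. To our knowledge, neither the asymptotic form (1) of the glass line nor exactness up to it was known.

## 2. Cavity method at fixed magnetization

### 2.1 Belief propagation and the Bethe cost

Write $[t]=\max(-1,\min(t,1))$. The zero temperature BP equations of [3], in an external field $h$, are

$$\varphi^{i\to j}=h+\sum_{k\in\partial i\setminus j}[\varphi^{k\to i}]. \tag{2}$$

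We call $u=[\varphi]$ a message. A vertex is placed in $A$ when the same expression, summed over all its neighbours, is negative.

The graph converges locally to the Galton–Watson tree with Poisson$(\alpha)$ offspring. A *fixed point* is a field $h$ together with a law for $\varphi$ satisfying

$$\varphi\overset d=h+\sum_{k=1}^{K}[\varphi_k],\qquad K\sim\mathrm{Poisson}(\alpha),$$

where the $\varphi_k$ are independent copies of $\varphi$. We use the following terms.

- The fixed point has *size* $x$ if $\mathbb P(\varphi<0)\le x\le\mathbb P(\varphi\le0)$. It is *trivial* if $\varphi=0$ almost surely.
- Let $I=[-1,1)$, the set where the right derivative of $[\cdot]$ equals one. Let $\chi_t$ be the expected number of paths of length $t$ descending from the root whose cavity fields all lie in $I$. The fixed point is *stable* if $\chi_t$ decays exponentially and *unstable* if it grows exponentially. This is the noise propagation test of [3].
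- The fixed point is *endogenous* [10] if (2) has a solution on the tree, with this law, in which each field is the same measurable function of the subtree below it. We allow i.i.d. labels on the vertices.

Suppose BP is run on the tree from i.i.d. initial messages, with any damping and any deterministic convergent schedule for $h$. If the fields converge in probability, their limit is endogenous.

We use three standard facts about a Poisson process $P$ of intensity $\mu$ [11]. Put $\nabla_pF=F(P+\delta_p)-F(P)$.

- The Mecke formula is $\mathbb E\sum_{p\in P}F(p,P)=\int\mathbb EF(p,P+\delta_p)\,\mu(dp)$.
- The derivative of $\mathbb EF$ when $\mu$ moves in the direction $\pi$ is $\int\mathbb E\nabla_pF\,\pi(dp)$.
- The Poincaré inequality is $\operatorname{Var}F\le\int\mathbb E(\nabla_pF)^2\mu(dp)$.

The Mecke formula, applied to the children of the root, gives

$$\chi_t\inf_{|s|\le1}\alpha\mathbb P(\varphi+s\in I)\le\chi_{t+1}\le\chi_t\sup_{|s|\le1}\alpha\mathbb P(\varphi+s\in I). \tag{3}$$

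For an integrable random variable $D$, let

$$L_x(D)=\min\{\mathbb E[D\psi]:\ 0\le\psi\le1,\ \mathbb E\psi=x\},$$

where $\psi$ ranges over random variables. This is the integral of the quantile function of $D$ over $(0,x)$. The definition and Hölder's inequality give

$$L_x(D)\ge\mathbb E\min(D+h,0)-hx, \tag{4}$$

$$|L_x(D+W)-L_x(D)-x\,\mathbb EW|\le x^{3/4}\|W-\mathbb EW\|_4. \tag{5}$$

Equality holds in (4) if $\mathbb P(D+h<0)\le x\le\mathbb P(D+h\le0)$. No independence is needed in (5). If $W$ is the sum of a Poisson process on $[-1,1]$ of total intensity at most $\kappa$, where $\kappa\ge1$, then $\|W-\mathbb EW\|_4\le(3\kappa^2+\kappa)^{1/4}\le\sqrt{2\kappa}$.

Let $\mathcal C$ be the cone of bounded, non-negative, non-increasing functions on $(0,1)$, taken right-continuous. A pair $a=(a_+,a_-)\in\mathcal C^2$ defines a measure $\nu_a$ on $[-1,1]\setminus\{0\}$ by $\nu_a\{u:\pm u>t\}=a_\pm(t)$. Let $D_a$ be the sum of a Poisson process of intensity $\alpha\nu_a$. The Bethe cost is

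$$\mathcal B_x(a)=L_x(D_a)+\alpha\int_0^1a_-(1-a_+). \tag{6}$$

To a fixed point we associate $r_\pm(t)=\mathbb P(\pm\varphi>t)$, so that $\varphi\overset d=h+D_r$.

### 2.2 Statement of the results

**Theorem 1.** *There is a constant $\alpha_0$ such that the following holds for all $\alpha\ge\alpha_0$ and $0\le m<1$, with $\varepsilon=\alpha^{-1/50}$.*

*(a) Suppose $\alpha\le(1-\varepsilon)\alpha_*(m)$. For a suitable $h$, BP started with all messages equal to $1$ converges on the tree to a stable fixed point of size $x$, and*

$$b_N(x)\longrightarrow\mathcal B_x(r)\quad\text{in probability}.$$

*For any fixed accuracy, BP with small random tie-breaking fields finds a partition of this cost in time $O(N)$, with high probability.*

*(b) Suppose $\alpha\ge(1+\varepsilon)\alpha_*(m)$. Every non-trivial fixed point of size $x$ is unstable and is not endogenous.*

*(c) The limiting cost is convex in $x$ on the range of (a). If $x$ is in the range of (b), then $\limsup_N\mathbb Eb_N$ is not convex on $(0,x]$.*

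The lower bound in (a) comes from a bound that needs no assumption on the degree. For $R\in\mathcal C$ let

$$\Gamma_R=\{a\in\mathcal C^2:\ R-a_+\in\mathcal C,\ R-a_-\in\mathcal C\}.$$

**Theorem 2.** *For all $\alpha>0$, $0<x\le1/2$ and $R\in\mathcal C$,*

$$\liminf_{N\to\infty}\mathbb Eb_N(x)\ \ge\ \inf_{a\in\Gamma_R}\Big\{\mathcal B_x(a)+\alpha\int_0^1(a_++a_--R)^2\Big\}.$$

### 2.3 Interpolation at fixed magnetization

We replace edges by random fields, as in [1], and let the law of the fields adapt to the system, as in [12]. The idea of obtaining concentration at the minimizer of a penalized energy is due to Mourrat [13]. The steps specific to our problem are the next lemma and inequality (9).

**Lemma 3.** *For $R,p_+,p_-\in\mathcal C$ there is $a\in\Gamma_R$ with*

$$\int_0^1(p_+-a_+)(p_--a_-)\ge\int_0^1(a_++a_--R)^2.$$

*Proof.* It suffices to treat step functions on a uniform grid of $n$ cells. The general case follows by averaging over cells and applying Helly's selection theorem. We view step functions as vectors and set their coordinate $n+1$ to zero.

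Let $p\in\mathcal C$, let $y$ be the orthogonal projection of $R-p$ on the cone, and put $v=R-p-y$. Then $\langle v,y\rangle=0$ and $\langle v,c\rangle\le0$ for every $c$ in the cone. So the partial sums $v_1+\dots+v_j$ are non-positive, and they vanish when $y_j>y_{j+1}$. At such an index $v_j\ge0\ge v_{j+1}$, which gives $y_j-y_{j+1}\le R_j-R_{j+1}$. Hence $R-y\in\mathcal C$.

Let $a_\pm$ be the projection of $R-p_\mp$, with residual $v_\pm$. We have just shown that $a\in\Gamma_R$. With $d=R-a_+-a_-$ we have $p_\pm-a_\pm=d-v_\mp$. Therefore

$$\langle p_+-a_+,p_--a_-\rangle=\|d\|^2-\langle v_+,p_+\rangle-\langle v_-,R-a_+\rangle\ge\|d\|^2.\qquad\square$$

*Proof of Theorem 2.* We may work with a Poisson$(\alpha N/2)$ number of edges with independent uniform endpoints. This multigraph can be coupled to the original graph with $O(1)$ differing edges on average.

**The interpolating system.** A field $u$ at vertex $i$ costs $\max(u,0)$ if $i\in A$, and $\max(-u,0)$ otherwise. Fix an integer $n\ge3$. For $s\in[0,1]$, $a\in\Gamma_R$ and $\tau\in\prod_{l=1}^n[\frac{l-1}n,\frac{l+1}n]$, take independently:

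- Poisson$(s\alpha N/2)$ edges;
- at each vertex, a Poisson process of fields of intensity $(1-s)\alpha\nu_a$;
- for each $l\le n$, Poisson$(N/n^2)$ fields of value $-\tau_l$ and Poisson$(N/n^2)$ fields of value $l/n$, at uniform vertices. We call these fields *probes*.

Let $E(A)$ be the cut plus the cost of all fields. Let $F(s,a,\tau)=N^{-1}\mathbb E\min_AE(A)$, where all minima are over $|A|=\lfloor xN\rfloor$. By the Poincaré inequality, $\min_AE(A)$ has variance $O(N)$. The same argument shows that $b_N-\mathbb Eb_N\to0$ in probability.

The functional $\ell(a)=\int_0^1\{(a_++a_--R)^2-a_+a_-\}$ is convex. Define

$$M(s)=\min_{a,\tau}\Big\{F(s,a,\tau)+(1-s)\alpha\ell(a)+\sum_l(\tau_l-l/n)^2\Big\}.$$

The minimum is attained, because $\Gamma_R$ is compact in $L^2$ and $F$ is continuous by (7) below. Fix $s$ and a minimizer $(a,\tau)$.

**Adding a field or an edge.** Put $\phi_i=\min_{A\ni i}E(A)-\min_{A\not\ni i}E(A)$. For $t\ge0$, let $p_\pm(t)$ be the fraction of vertices with $\pm\phi_i>t$, and let $\bar p_\pm=\mathbb Ep_\pm$.

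A field $u>0$ at $i$ raises the minimum by $\int_0^u\mathbf 1\{\phi_i<-t\}\,dt$, and the case $u<0$ is symmetric. So the derivative of $F$ when the field intensity moves in the direction $\alpha\nu_{a'}$ is

$$\alpha\int_0^1(a'_+\bar p_-+a'_-\bar p_+). \tag{7}$$

Suppose $\phi_i>0>\phi_j$. Every set $A$ contains $i$, or omits $j$, or separates the two. An added edge $ij$ therefore raises the minimum by at least $\min(\phi_i,-\phi_j,1)$. So the derivative of $F$ in the edge parameter $s$, with the fields held fixed, is at least

$$\alpha\,\mathbb E\int_0^1p_+p_-. \tag{8}$$

**A one-sided factorization.** We claim that, at the minimizer and uniformly in $s$,

$$\mathbb E\int_0^1p_+p_-\ \ge\ \int_0^1\bar p_+\bar p_--\frac3n-O_n(N^{-1/4}). \tag{9}$$

Let $A^*$ be the first optimal set in some fixed order. Call a negative probe *violated* if its vertex is outside $A^*$, and a positive probe violated if its vertex is in $A^*$. Let $U_l$ and $V_l$ count the violated negative and positive probes of index $l$.

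Since $F$ is $n^{-2}$-Lipschitz in $\tau_l$, minimality gives $|\tau_l-l/n|\le n^{-2}$. Thus $\tau_l$ is interior. Let $\mathcal E(\theta)$ be the minimum energy per vertex after $\tau_l$ is replaced by $\tau_l+\theta$. Using $A^*$ as a trial set gives, for small $\theta>0$,

$$\frac{\mathcal E(\theta)-\mathcal E(0)}\theta\le\frac{U_l}N\le\frac{\mathcal E(0)-\mathcal E(-\theta)}\theta .$$

By minimality in $\tau_l$, the expectations of the two bounds differ by at most $2\theta$. Each bound has standard deviation $O(\theta^{-1}N^{-1/2})$. Taking $\theta=N^{-1/4}$ gives $\mathbb E|U_l-\mathbb EU_l|=O(N^{3/4})$. Since $V_l$ is bounded by a Poisson$(N/n^2)$ variable,

$$\mathbb E[U_lV_l]\ge\mathbb EU_l\,\mathbb EV_l-O(N^{7/4}). \tag{10}$$

A new probe $-\tau_l$ at $i$ is certainly violated if $\phi_i>\tau_l$, and the same holds for positive probes with signs reversed. By the Mecke formula,

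$$\mathbb EU_l\,\mathbb EV_l\ge(N/n^2)^2\,(\bar p_+\bar p_-)\big(\tfrac{l+1}n\big).$$

Now add both a probe $-\tau_l$ at $i$ and a probe $l/n$ at $j$, and suppose that the new optimal set $A'$ violates both. Any $A\ni i$ pays at most $l/n$ for the two probes, so $E(A)\ge E(A')+\tau_l$. Thus $\phi_i\ge\tau_l$, and likewise $\phi_j\le-l/n$. The Mecke formula gives

$$\mathbb E[U_lV_l]\le(N/n^2)^2\,\mathbb E(p_+p_-)\big(\tfrac{l-1}n\big).$$

Insert the last two displays in (10) and sum over $2\le l\le n$. The functions involved are non-increasing with values in $[0,1]$, so comparing sums with integrals proves (9).

**Integration in $s$.** Apply Lemma 3 to $\bar p_\pm$ and call the result $a'$. At time $s-\gamma$, use the same $\tau$ and the trial pair $((1-s)a+\gamma a')/(1-s+\gamma)\in\Gamma_R$. Convexity of $\ell$, with (7) and (8), gives

$$M(s)-M(s-\gamma)\ge\gamma\alpha\Big\{\mathbb E\!\int_0^1\! p_+p_--\int_0^1(a'_+\bar p_-+a'_-\bar p_+)-\ell(a')\Big\}-O_N(\gamma^2).$$

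The remainder is uniform in $s$, because adding two points has a bounded effect on the minimum. By (9) and Lemma 3, the expression in braces is at least $-3/n-O_n(N^{-1/4})$. Summing over a partition of $[0,1]$ whose mesh tends to zero yields

$$M(1)\ge M(0)-3\alpha/n-O_n(N^{-1/4}).$$

Choosing $\tau_l=l/n$ shows that $M(1)\le\mathbb Eb_N(x)+2/n+o(1)$. At $s=0$, discard the probes, whose cost is non-negative. The remaining energy is the total strength of the negative fields plus the sum of all fields on $A$. Its expected minimum per vertex is at least $\alpha\int_0^1 a_-+L_x(D_a)-o(1)$, uniformly in $a$. Letting $N\to\infty$ and then $n\to\infty$ proves the theorem. $\square$

### 2.4 Cavity fields at large degree

From now on $\alpha$ is large, and implicit constants in estimates involving $\alpha$ are absolute. Set

$$\delta=\alpha^{-1/11},\qquad w=\alpha^{-1/40},\qquad \lambda(\zeta)=\sqrt{2\alpha/\pi}\,e^{-\zeta^2/2},\qquad z_*=\sqrt{\log(2\alpha/\pi)}.$$

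Then $\delta=o(w^2)$, $\lambda(z_*)=1$ and $\alpha/\alpha_*(m)=\lambda(z)^2$. The hypothesis of Theorem 1(a) implies $z\ge z_*+4w$, and that of (b) implies $z\le z_*-10w$. We use only these weaker conditions. Note that

$$\lambda(\zeta)\le1-3w\ \text{ for }\zeta\ge z_*+w,\qquad\lambda(\zeta)\ge1+4w\ \text{ for }|\zeta|\le z_*-w. \tag{11}$$

Call a measure $\mu$ on $[-1,1]$ *regular* if $|\mu(\{-1,1\})-\alpha|\le\alpha^{3/5}$ and $\mu((-1,1))\le\alpha^{3/5}$.

**Lemma 4.** *Let $D$ be the sum of a Poisson process of regular intensity. For $y\in\mathbb R$ put $\zeta=(\mathbb ED+y)/\sqrt\alpha$. Then*

$$\mathbb P(D+y<0)=(1+O(\delta))\bar\Phi(\zeta)+O(\alpha^{-2}),$$

$$\alpha\,\mathbb P(D+y\in I)=(1+O(\delta))\lambda(\zeta)+O(\alpha^{-1}).$$

*The first estimate also holds for $\mathbb P(D+y\le0)$. Both remain true if $\zeta$ is changed by $O(\alpha^{-1/10})$.*

*Proof.* Write $D=Y+Z$, where $Y$ is the sum of the points at $\pm1$. The cumulant generating function of $Y$ is

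$$\Lambda(\theta)=\mu\{1\}(e^\theta-1)+\mu\{-1\}(e^{-\theta}-1).$$

For an integer $k$ with $|k-\mathbb EY|\le4\sqrt{\alpha\log\alpha}$, the solution of $\Lambda'(\theta)=k$ is $O(\sqrt{\log\alpha/\alpha})$. Tilting and Fourier inversion give

$$\mathbb P(Y=k)=\frac{e^{\Lambda(\theta)-\theta k}}{2\pi}\int_{-\pi}^{\pi}e^{\Lambda''(\theta)(\cos t-1)+ik(\sin t-t)}dt=\frac{1+O(\alpha^{-1/3})}{\sqrt{2\pi\alpha}}\,e^{-(k-\mathbb EY)^2/2\alpha}.$$

By Bernstein's inequality, the other values of $k$ have total probability $O(\alpha^{-2})$, and

$$\mathbb P(|Z-\mathbb EZ|>\alpha^{2/5})=O(\alpha^{-2}). \tag{12}$$

For $|\zeta|\le5\sqrt{\log\alpha}$, a shift of $\zeta$ by $O(\alpha^{-1/10})$ changes $\lambda$ and $\bar\Phi$ by a factor $1+O(\delta)$. Outside that range the additive errors absorb the change. Now condition on $Z$ and sum over $k$, noting that every translate of $I$ contains exactly two integers. $\square$

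## 3. BP as a solver

Throughout this section $z\ge z_*+4w$. In particular $x\le\bar\Phi(z_*)\le1/(2z_*\sqrt\alpha)$.

### 3.1 The stable branch

Define

$$G(\zeta)=\zeta+2\sqrt\alpha\,\bar\Phi(\zeta),\qquad h_1=\sqrt\alpha\,G(z_*+3w)-\alpha .$$

We have $G'=1-\lambda$, so $G'\ge3w$ on $[z_*+w,\infty)$.

To allow for tie-breaking, give vertex $i$ the field $H_i=h'+\eta\xi_i$. Here $h'\ge h_1-1$, $0\le\eta\le1$, and the $\xi_i$ are independent and uniform on $[0,1]$. Start BP with all messages equal to $1$. The update is monotone, so the messages decrease to a solution of the equations.

Call a message law *good* if $\alpha\mathbb P(|u|<1)\le1$ and the resulting field $\varphi=H+\sum_ku_k$ has mean at least $(z_*+2w)\sqrt\alpha$. For a good law, Lemma 4 and (11), applied conditionally on $H$, give

$$\sup_{|s|\le1}\alpha\,\mathbb P(\varphi+s\in I)\le1-w. \tag{13}$$

The initial law is good. If one iterate is good, then (13) gives the first condition for the next. For the second condition, $\mathbb E(1-[\varphi])\le2\mathbb P(\varphi<1)$, so the next mean divided by $\sqrt\alpha$ is at least

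$$G(z_*+3w)-2\sqrt\alpha\,\bar\Phi(z_*+2w)-O(\delta)\ \ge\ z_*+2w+3w^2-O(\delta).$$

Hence all iterates are good, and so is their limit. By (3) and (13), the limit is stable.

The limiting field is strictly increasing in $h'$. It is also continuous in $L^1$, as we now show. Let $u'\le u''$ be the limiting messages for $h'<h''$. Keep the root field at $h'+\eta\xi$, and let each child send $u''$ with probability $\theta$ and $u'$ otherwise. This mixed law is good, so the resulting field $\varphi_\theta$ satisfies

$$\frac d{d\theta}\mathbb E[\varphi_\theta]=\alpha\int_{-1}^1\mathbb P(u'\le s<u'')\,\mathbb P(\varphi_\theta+s\in I)\,ds\le(1-w)\,\mathbb E(u''-u'),$$

where the brackets on the left denote clipping. Raising the root field adds at most $h''-h'$. Therefore $\mathbb E(u''-u')\le(h''-h')/w$.

Now take $\eta=0$ and write $\varphi_{h'}$ for the limit. At $h'=h_1$ put $\zeta=\mathbb E\varphi/\sqrt\alpha$. Since

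$$2\mathbb P(\varphi\le-1)\le\mathbb E(1-u)\le2\mathbb P(\varphi<1),$$

Lemma 4 gives $G(\zeta)=G(z_*+3w)+O(\delta)$. Thus $\zeta=z_*+3w+o(w)$, and

$$\mathbb P(\varphi_{h_1}<0)>\bar\Phi(z_*+4w)\ge x.$$

For $h'>0$ all fields are positive. Let $h=\sup\{h'\ge h_1:\mathbb P(\varphi_{h'}<0)>x\}$. Continuity from the right gives $\mathbb P(\varphi_h<0)\le x$, so $h>h_1$. Continuity from the left then gives $\mathbb P(\varphi_h\le0)\ge x$. This is the fixed point of Theorem 1(a).

### 3.2 Cost of the BP partition

Fix $\eta>0$. The limiting field $\varphi$ now has no atoms, so $\mathbb P(\varphi<0)$ is continuous in $h'$. By comparison with $\varphi_h$, this probability is at least $x$ at $h'=h-\eta$ and at most $x$ at $h'=h$. Choose $h'$ in between so that it equals $x$. The algorithm is as follows.

1. Run $t$ rounds of BP with the fields $H_i$, starting from messages equal to $1$.
2. Put the vertices with negative total field in $A$.
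3. Move arbitrary vertices until $|A|=\lfloor xN\rfloor$.

In the limit $N\to\infty$ followed by $t\to\infty$, the two cavity fields on an edge are independent copies $\varphi,\varphi'$. The total fields at its ends are $\varphi+[\varphi']$ and $\varphi'+[\varphi]$. Almost surely, they have opposite signs exactly when one cavity field exceeds $1$ and the other is below $-1$. So step 2 produces a set of density $x$ and cost

$$c_\eta=\alpha\,\mathbb P(\varphi>1)\,\mathbb P(\varphi<-1).$$

Moving $\gamma N$ vertices changes the cut by at most $(\gamma N\sum_i\deg(i)^2)^{1/2}=O_\alpha(\sqrt\gamma)N$. Step 3 therefore does not affect the limit.

Let $r^\eta$ be the pair of tail functions of $\varphi$, and put $D=\varphi-H$. Since $H$ varies by at most $\eta$, we have $|L_x(D)-\mathbb E(D;\varphi<0)|\le\eta$. Write $X=\max(\varphi,0)$ and $X'=\max(-\varphi',0)$. The Mecke formula gives

$$\mathbb E(D;\varphi<0)+\alpha\int_0^1 r^\eta_-=\alpha\,\mathbb E\Big((X\wedge1)\mathbf 1\{X'>X\wedge1\}+(X'\wedge1)\mathbf 1\{X>X'\wedge1\}\Big).$$

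The integrand on the right is almost surely $\min(X,X',1)+\mathbf 1\{X>1,X'>1\}$. So the right side equals $\alpha\int_0^1 r^\eta_+r^\eta_-+c_\eta$, and $|c_\eta-\mathcal B_x(r^\eta)|\le\eta$.

Finally, $\varphi_{h-\eta}\le\varphi\le\varphi_{h+\eta}$, so $\varphi\to\varphi_h$ in $L^1$ as $\eta\to0$. Hence $c_\eta\to\mathcal B_x(r)$. This proves the upper bound and the algorithmic statement in Theorem 1(a).

## 4. Phase diagram at large degree

### 4.1 Optimality below the glass line

Let $(h,r)$ be the fixed point of section 3.1, and apply Theorem 2 with $R=r_++r_-$. We show that, for all $x'>0$ with $|x'-x|\le1/\alpha$,

$$\liminf_N\mathbb Eb_N(x')\ge\mathcal B_x(r)-h(x'-x). \tag{14}$$

Take $a\in\Gamma_R$ and put

$$f=a-r,\qquad\|f\|^2=\int_0^1(f_+^2+f_-^2),\qquad y=\alpha\|f\|,\qquad g(\theta)=\mathbb E\min(D_{r+\theta f}+h,0).$$

The equality case of (4) gives $L_x(D_r)=g(0)-hx$. Also $(f_++f_-)^2-f_+f_-\ge(f_+^2+f_-^2)/2$. Expanding (6), we see that it suffices to prove $Q\ge0$, where

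$$Q=L_{x'}(D_a)+hx'-g(0)+\alpha\int_0^1\{f_-(1-r_+)-f_+r_-\}+\frac\alpha2\|f\|^2 .$$

The fixed point has size $x$, and $\mathbb P(|\varphi_h|<1)\le1/\alpha$. Therefore, on $(0,1)$,

$$|x-r_-|\le1/\alpha,\qquad|1-x-r_+|\le1/\alpha. \tag{15}$$

For the same reason $R$ varies by at most $1/\alpha$. By the definition of $\Gamma_R$, so do $a_\pm$ and $f_\pm$. Thus $\alpha\nu_a$ has mass at most $2$ inside $(-1,1)$, and $|f_\pm(1-)|\le\|f\|+1/\alpha$. It follows that $\alpha(\nu_a-\nu_r)$ has total variation at most $2y+5$.

**Case $y\ge4\alpha^{5/12}$.** Couple the two Poisson processes by sharing their common intensity. Then $D_a-D_r$ is a Poisson sum with total intensity at most $2y+5$ and mean $\alpha\int_0^1(f_+-f_-)$. Apply (5), and then apply (4) to $D_r$. Since $x'\le\alpha^{-1/2}$,

$$Q\ge\alpha\int_0^1\{f_+(x'-r_-)+f_-(1-x'-r_+)\}-\alpha^{-3/8}\sqrt{4y+10}+\frac{y^2}{2\alpha}.$$

By (15) the first term is at least $-4y/\alpha$, which is negligible compared with the last. The last term is at least $4\alpha^{-3/8}\sqrt y$. Hence $Q\ge0$.

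**Case $y\le4\alpha^{5/12}$.** Define a single function $f$ on $\mathbb R$ by $f(t)=f_+(t)$ and $f(-t)=-f_-(t)$ for $0<t<1$, and $f=0$ elsewhere. For a Lipschitz function $k$,

$$\int\{k(v+u)-k(v)\}\,(\nu_a-\nu_r)(du)=\int f(t)\,k'(v+t)\,dt.$$

Using this identity twice in the Poisson derivative formula gives

$$g'(0)=\alpha\int_0^1\{f_+r_--f_-(1-r_+)\},\qquad g''(\theta)=-\alpha^2\,\mathbb E\,(f*f)(-D_{r+\theta f}-h).$$

The inequality $2|f(s)f(v-s)|\le f(s)^2+f(v-s)^2$ yields

$$|(f*f)(v)|\le\int f(s)^2\,\mathbf 1\{|v-s|<1\}\,ds.$$

Consequently

$$|g''(\theta)|\le\alpha^2\|f\|^2\sup_{|s|\le1}\mathbb P(D_{r+\theta f}+h+s\in I).$$

For $0\le\theta\le1$ the intensity $\alpha\nu_{r+\theta f}$ is regular. The mean of $D_{r+\theta f}+h+s$ is at least

$$(z_*+2w)\sqrt\alpha-2y-1\ge(z_*+w)\sqrt\alpha.$$

Lemma 4 and (11) therefore give $|g''|\le\alpha\|f\|^2$. By (4) and Taylor's formula,

$$Q\ge g(1)-g(0)-g'(0)+\frac\alpha2\|f\|^2\ge0.$$

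This proves (14). Taking $x'=x$, and using section 3.2 and concentration, completes the proof of Theorem 1(a).

### 4.2 Behavior above the glass line

Let $0\le z\le z_*-10w$, and consider any non-trivial fixed point of size $x$.

**Instability.** Put $v=\alpha\mathbb Eu^2>0$. For an independent copy $\varphi'$ we have

$$\mathbb E\cos(\varphi-\varphi')=e^{-2\alpha\mathbb E(1-\cos u)}\le e^{-v/2},\qquad1-\cos(\varphi-\varphi')\le2([\varphi]^2+[\varphi']^2).$$

Hence $4v/\alpha\ge1-e^{-v/2}$, which forces $v\ge\alpha/8$ when $\alpha>16$. The Berry–Esseen theorem then gives $\mathbb P(|\varphi|<1)=O(\alpha^{-1/2})$, so the intensity of the incoming messages is regular.

Lemma 4 and the size condition now give $\mathbb E\varphi/\sqrt\alpha=z+O(\delta)$. By Lemma 4 again and (11),

$$\inf_{|s|\le1}\alpha\,\mathbb P(\varphi+s\in I)\ge1+3w. \tag{16}$$

By (3), the fixed point is unstable.

**Failure of endogeny.** Suppose the fixed point is endogenous. Take two labelled trees that share the labels and offspring numbers at depths less than $t$, and are independent below. Let $\varphi_t,\varphi'_t$ be their root fields, and put $\Delta_t=[\varphi_t]-[\varphi'_t]$. By martingale convergence,

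$$\mathbb P(\varphi_t\in J,\ \varphi'_t\notin J)\to0\quad\text{for every Borel set }J. \tag{17}$$

In particular $\Delta_t\to0$ in probability. At level $t+1$, the children of the root send independent copies of the pair $([\varphi_t],[\varphi'_t])$.

Let $q_t=\alpha\mathbb P(\Delta_t\ne0)$. If exactly one child sends unequal messages, and the smaller root field lies in $I$, then $\Delta_{t+1}\ne0$. By Lemma 4 both messages $\pm1$ have positive probability. So $q_0>0$, and by conditional independence the pairs $(1,1)$ and $(-1,-1)$ have positive probability at every level. These pairs can shift the root fields by any integer, so $q_t>0$ for all $t$.

The Mecke formula and (16), applied to the same event, give

$$q_{t+1}\ge q_t(1+3w-\alpha q_t).$$

It follows that $q_t>c:=w/\alpha$ for infinitely many $t$.

It remains to exclude differences that persist but become small. Define

$$q_t(\theta)=\alpha\,\mathbb E(1-\cos\theta\Delta_t).$$

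Its average over $\theta\in[0,T]$ tends to $q_t$ as $T\to\infty$. So for arbitrarily large $t$ there is a $\theta$ with $q_t(\theta)>c$.

Let $Y$ be the contribution to $\varphi_{t+1}$ of the children that send $(1,1)$ or $(-1,-1)$, and let $Z$ be that of the other children. By (17), the other children have intensity at most $\alpha^{3/5}$ for large $t$, so (12) holds. They determine $\varphi_{t+1}-\varphi'_{t+1}$ and are independent of $Y$.

Condition on these other children. When $|Z-\mathbb EZ|\le\alpha^{2/5}$, Lemma 4 applied to $Y$ shows that $\varphi_{t+1}\in I$ with conditional probability at least $(1+3w)/\alpha$. By (17), apart from an event of vanishing probability, $\varphi_{t+1}\in I$ implies $\Delta_{t+1}=\varphi_{t+1}-\varphi'_{t+1}$. Finally, $\Delta_t$ is symmetric, so

$$\mathbb E\cos\theta(\varphi_{t+1}-\varphi'_{t+1})=e^{-q_t(\theta)}.$$

Combining these facts, for all large $t$ and uniformly in $\theta$,

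$$q_{t+1}(\theta)\ge(1+3w)\big(1-e^{-q_t(\theta)}\big)-O(\alpha^{-2}).$$

Since $wc\gg\alpha^{-2}$, the right side exceeds $c$ whenever $q_t(\theta)\ge c$. Thus for one fixed $\theta$ we have $q_t(\theta)\ge c$ for all large $t$. This contradicts $\Delta_t\to0$ and proves Theorem 1(b).

### 4.3 Loss of convexity

Write $b=\limsup_N\mathbb Eb_N$. This function is continuous, by the estimate on moving vertices in section 3.2. By (14), it has a local supporting line at every point of $(0,\bar\Phi(z_*+4w)]$, so it is convex on that interval.

Let $K\sim\mathrm{Poisson}(\alpha)$ and $\beta(x)=L_x(K)-\alpha x^2$. On the same interval, write $D_r=K+\sum_{k\le K}(u_k-1)$. By (15), the last sum has mean $-2\alpha x+O(1)$, and its non-zero terms have intensity $O(\sqrt\alpha)$. Equations (5), (6) and (15) give

$$b(x)=\beta(x)+O(\alpha^{-1/8}). \tag{18}$$

For any $x\le\alpha^{-1/2}$, we may instead take for $A$ the vertices of lowest degree, breaking ties at random. In the limit, the two ends of an edge lie in $A$ independently, each with probability $L_x(K)/\alpha$. Using (5) once more,

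$$b(x)\le L_x(K)-L_x(K)^2/\alpha\le\beta(x)+O(\alpha^{-3/8}). \tag{19}$$

Put $x_t=\bar\Phi(z_*+tw)$ for $-10\le t\le5$. By Lemma 4, the $x_t$-quantile of $K$ is $\alpha-\sqrt\alpha\,(z_*+tw+O(\delta))$. Since $G'(z_*)=0$ and $G''(z_*)=z_*$, for almost every $t$,

$$\beta'(x_t)=\alpha-\sqrt\alpha\,G(z_*)-\tfrac12\sqrt\alpha\,z_*w^2\,(t^2+o(1)).$$

Moreover $|dx_t/dt|=(1+o(1))\,w/(2\sqrt\alpha)$, uniformly in this range. The average of $t^2$ is $61/3$ on $[4,5]$ and $76/3$ on $[-10,4]$. So the mean slope of $\beta$ on $[x_5,x_4]$ exceeds its mean slope on $[x_4,x_{-10}]$ by $(\frac52+o(1))\sqrt\alpha\,z_*w^2$.

Apply (18) at $x_5$ and $x_4$, and (19) at $x_{-10}$. The errors affect the slopes by $O(\alpha^{3/8}/w)=o(\sqrt\alpha\,w^2)$. Hence $b$ is not convex on $[x_5,x_{-10}]$, which proves Theorem 1(c). $\square$

## 5. Discussion

For large degree, three properties of the partitioning problem change at the line (1). BP loses its stable fixed point, its equations cease to have a non-trivial locally computable solution of the required size, and the true optimal cost stops being convex. Up to that line BP finds asymptotically optimal partitions. Equivalently, Theorem 1 gives the exact edge-isoperimetric profile of the graph for all sets of density up to $(1-o(1))/(2\sqrt{\alpha\log\alpha})$.

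The result has two limits. First, we have not computed $\alpha_0$, and the theorem does not cover the small degrees at which the transition occurs for nearly balanced partitions. In particular, the value $\alpha_c(0)=1.472$ of [3] remains numerical. Second, above the line we prove the failure of BP, but not the replica symmetry breaking description proposed in [3]. Theorem 2 holds at every degree and magnetization, and supplies lower bounds in both of these regimes.
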